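\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts}
\usepackage{cite}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A Short Proof of the Coset Bound for Improved Two-Point Hermitian Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The improved two-point Hermitian codes of Duursma and Kirov rest on a lower
bound for the weights in the cosets along the divisor sequence $\{iP+Q\}$.
The original proof starts from the order bounds of Beelen and Park for general
two-point divisors and combines them along a path in the grid of such divisors.
We prove the full bound directly from the residue theorem, using one product
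of lines and one rectangle of monomials. The gain in redundancy over improved
one-point codes follows in closed form.
\end{abstract}

\section{Introduction}
\IEEEPARstart{H}{ermitian} codes are the geometric Goppa codes on the curve
$y^q+y=x^{q+1}$ over $\ff_{q^2}$. There are two ways to do better than the
classical one-point codes. Feng and Rao \cite{FenRao95} keep only the checks
that are needed for a given distance, and Matthews \cite{Mat01} allows divisors
supported on two points $P$ and $Q$. Duursma and Kirov \cite{DuuKir11} do both,
with the sequence of divisors $\{iP+Q\}$. Their main theorem
\cite[Theorem III.3]{DuuKir11} bounds the weight of a word that lies in one
residue code of this sequence but not in the next.

Their proof has two layers. The first is the coset bound of Beelen \cite{Bee07}
and Park \cite[Proposition 3.1]{Park10} for general two-point divisors. In
\cite{Park10} it is obtained from the shift bound, monomial bases for two-point
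Riemann-Roch spaces, and a count of pairs of monomials. This bound alone is too
weak. For $q=4$ and the step from $10P+Q$ to $11P+Q$ it gives $1$, where the
true value is $4$. The second layer makes a detour, in this example through
$10P+4Q$. It applies the first layer with $P$ and $Q$ exchanged and minimizes
the estimates along the way. The missing case can also be read from the minimum
distances of Homma and Kim \cite{HomKim06}, but their shorter derivations in
\cite{Bee07,Park10} use paths of the same kind. A further derivation of the
distance bounds is part of the general theory of coset bounds of Duursma and
Park \cite{DuuPar10}.

In this paper we replace both layers with a direct argument. A codeword is
given by a differential, and its weight exceeds the Goppa bound by the number
of zeros that the differential has beyond the prescribed ones. We draw a line
through each of these extra zeros. If there were too few, the product of the
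lines would yield a differential whose only pole is a simple pole at $Q$. This
settles the case that required the detour. The other cases need only the Goppa
bound and the divisors of a single monomial. No Riemann-Roch space is
determined, and no code appears other than the two in the statement.

The ingredients are old. The decomposition (\ref{E:omega}) below is the usual
proof of the Goppa bound, and the base point bound
\cite[Proposition 1.2]{DuuKirPar11} gains one over that bound by showing that
some extra zero exists. The rectangle is the simplest instance of the shift
argument of van Lint and Wilson \cite{LinWil86} and Feng and Rao
\cite{FenRao93}, in the form used in \cite{DuuPar10}. Separating points by
products of lines is the classical way to bound the gonality of a smooth plane
curve (see \cite{Har86} for Noether's more general theorem). Couvreur
\cite{Cou12} and Ballico and Ravagnani \cite{BalRav12} apply plane
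interpolation to the support of a codeword. Our contribution is to apply it to
the extra zeros instead, where lines suffice.

\section{Notation}

Let $X$ be the Hermitian curve over $\ff_{q^2}$, a smooth plane curve of genus
$g=q(q-1)/2$. Since its automorphism group is doubly transitive on rational
points, we may take for $P$ the point at infinity and for $Q$ the origin, as in
\cite{DuuKir11}. For a divisor $G$, the space $\Omega(G)$ consists of zero and
the differentials $\omega$ with $(\omega)\geq G$. For a sum $D=P_1+\cdots+P_n$
of distinct rational points outside $\supp G$, the code $C_\Omega(D,G)$
consists of the words
\[
(\Res_{P_1}\omega,\ldots,\Res_{P_n}\omega),\qquad \omega\in\Omega(G-D).
\]
Auxiliary points and functions are taken over the algebraic closure of
$\ff_{q^2}$. We refer to \cite{Sti09} for background.

The functions $x$ and $y$ have their only pole at $P$, of order $q$ and $q+1$,
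respectively. By the equation of the curve, $Q$ is the only zero of $y$. The
equation has partial derivative $1$ with respect to $y$, so $x-x(R)$ is a local
parameter at every affine point $R$. Hence $x$ has a simple zero at $Q$, and
$dx$ has no affine zeros or poles. As $\deg(dx)=2g-2=(q-2)(q+1)$, we have
\[
(dx)=(q-2)H, \qquad\text{where } H=(q+1)P.
\]

The residue theorem states that the residues of a differential on $X$ add up to
zero. We use it in the following form.
\begin{quote}
$(\ast)$ A differential with a simple pole at one point has a pole at some
other point.
\end{quote}

\section{Coset bounds along the two-point sequence}

We state the theorem for individual words, so that no convention is needed when
two consecutive codes coincide.

\begin{theorem}[{\cite[Theorem III.3]{DuuKir11}}]\label{T:main}
Write $i=(d+q-2)(q+1)-a$, with $d\in\ZZ$ and $0\leq a\leq q$, and assume that
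$P,Q\notin\supp D$. Every word
\[
c\in C_\Omega(D,iP+Q)\setminus C_\Omega(D,(i+1)P+Q)
\]
satisfies
\[
\wt c\geq
\begin{cases}
(q+1)d-a+1 & \text{for } d>q-1,\\
qd+q-a & \text{for } a\leq d\leq q-1,\\
a(q-a+d) & \text{for } 0\leq a-d-1\leq q-1,\\
0 & \text{for } a-d-1>q-1.
\end{cases}
\]
\end{theorem}

\begin{IEEEproof}
The last bound is trivial. We show that each of the other three holds
regardless of the range listed next to it.

\emph{First bound.}
Let $\omega=f\,dx\in\Omega(iP+Q-D)$ have residue vector $c$, and let $S\leq D$
be the sum of the points where $c$ is nonzero. Since $c$ is not in the subcode,
$\omega$ has order exactly $i$ at $P$. Thus
\begin{equation}\label{E:omega}
(\omega)=iP+Q+E-S,\qquad E\geq0,\quad P\notin\supp E.
\end{equation}
With $e=\deg E$, a comparison of degrees gives
\begin{equation}\label{E:weight}
\wt c=\deg S=(q+1)d-a+1+e.
\end{equation}
The first bound follows from $e\geq0$.

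\emph{Second bound.}
Write $E=mQ+R_1+\cdots+R_{e-m}$, with affine points $R_j\neq Q$, not
necessarily distinct, and let
\[
h=x^m\prod_{j=1}^{e-m}\bigl(y-y(R_j)\bigr).
\]
This product of $e$ linear functions satisfies $(h)\geq E-eH$. Its order at $Q$
is exactly $m$, because $y(R_j)\neq0$. So $(h)=E+E'-eH$, with $E'\geq0$ and
$Q\notin\supp E'$. By (\ref{E:omega}) we have $(f)=dH-aP+Q+E-S$, and therefore
\[
\Bigl(\frac{h}{f}\,dx\Bigr)=-Q+(E'+S+aP)+(q-2-d-e)H.
\]
The divisor $E'+S+aP$ is effective and does not contain $Q$. The differential
thus has a simple pole at $Q$, and $(\ast)$ forces $q-2-d-e<0$. Substituting
$e\geq q-1-d$ in (\ref{E:weight}) gives $\wt c\geq qd+q-a$.

\emph{Third bound.}
Let $b=q-a+d$ and suppose that $\deg S<ab$, so that $a,b\geq1$. Then some
nontrivial linear combination of the $ab$ monomials
\[
x^jy^k,\qquad 0\leq j<a,\quad 0\leq k<b,
\]
vanishes on $S$. Their pole orders $(q+1)(j+k)-j$ at $P$ are distinct, since
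$0\leq j<q$. Let $x^jy^k$ be the monomial of largest pole order that occurs in
the combination, and multiply the combination by $x^{a-1-j}y^{b-1-k}$. The
result is a polynomial $u$ that vanishes on $S$ and has pole order exactly
\[
q(a-1)+(q+1)(b-1)=i+1
\]
at $P$. By (\ref{E:omega}), $u\omega$ has a simple pole at $P$ and no other
pole. This contradicts $(\ast)$.
\end{IEEEproof}

Table \ref{Tab:bounds} shows the three bounds for the curve over $\ff_{16}$. We
return to the case mentioned in the introduction.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{@{}lrrrrrrrrrr@{}}
\toprule
$i$ & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15\\
\midrule
$d$ & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 1 & 1 & 1\\
$a$ & 4 & 3 & 2 & 1 & 0 & 4 & 3 & 2 & 1 & 0\\
\midrule
First bound & $-3$ & $-2$ & $-1$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
Second bound & 0 & 1 & 2 & 3 & \textbf{4} & 4 & 5 & 6 & \textbf{7} & \textbf{8}\\
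Third bound & 0 & 3 & 4 & 3 & 0 & 4 & 6 & 6 & 4 & 0\\
\bottomrule
\end{tabular}
\caption{The bounds of Theorem \ref{T:main} for $q=4$. Bold entries need the
product of lines.}
\label{Tab:bounds}
\end{table}

\begin{example}
Let $q=4$ and $i=10$, so that $d=a=0$, and let $D$ contain all rational points
other than $P$ and $Q$. The proof gives $e\geq3$ and $\wt c\geq4$. Equality
holds for the function $f=y/(y-x)$ used in \cite{Park10}. Indeed,
$(f\,dx)=10P+4Q-S$, where $S$ consists of the four rational points
$(\alpha,\alpha)$ with $\alpha^4+\alpha^3+1=0$. The word is not in the subcode,
since $\Omega(10P+Q)=0$ and so a word determines its differential. Here $E=3Q$
and $h=x^3$, and the second pole of $h\,dx/f$ is a double pole at $P$.
\end{example}

\section{Redundancy along two sequences}

For completeness we derive the comparison with improved one-point codes. If we
omit $Q$ from (\ref{E:omega}), the first and third parts of the proof apply to
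$C_\Omega(D,iP)\setminus C_\Omega(D,(i+1)P)$, for $P\notin\supp D$. They give
the bounds $(q+1)d-a$ and $a(q-a+d)$. Let $\mu_i$ be the maximum of these two
numbers and zero, and let $\mu'_i$ be the maximum of the four numbers in
Theorem \ref{T:main}. The identities
\begin{align*}
a(q-a+d)&=(q+1)d-a+(a-d)(q+1-a)\\
&=qd+q-a+(a-d-1)(q-a)
\end{align*}
show that $\mu_i=\mu'_i=\max\{0,a(q-a+d)\}$ for $a>d$, whereas for $a\leq d$
\begin{equation}\label{E:mu}
\mu_i=(q+1)d-a,\qquad \mu'_i=\mu_i+\max\{1,q-d\}.
\end{equation}

A bound is zero only if the two consecutive codes coincide. Namely, if
$\mu'_i=0$ then either $a=0>d$ or $a\geq q+d$. Let $\eta=y^{-d}dx$ in the first
case and $\eta=x^{q+1-a}y^{a-d-q}dx$ in the second. Then $\eta$ has order $i$
at $P$, vanishes at $Q$, and has no affine poles. In either sequence,
subtracting a multiple of $\eta$ from the differential of a word makes its
order at $P$ exceed $i$ and leaves the word unchanged. The only further case
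with $\mu_i=0$ is $a=d=0$, where $\eta=dx$ does the same for the one-point
sequence.

For a designed distance $\delta$, the improved one-point code is spanned by one
word from each nonempty difference with $\mu_i\geq\delta$. Every nonzero word
of the span lies in one of these differences. The code therefore has distance
at least $\delta$ and redundancy at most
\[
r(\delta)=|\{i:0<\mu_i<\delta\}|.
\]
The improved two-point code and its designed redundancy $r'(\delta)$ are
defined in the same way from $\mu'_i$. The four cases of
\cite[Corollary III.4]{DuuKir11} combine into one formula.

\begin{corollary}\label{C:gain}
For $\delta=sq+t$, with $1\leq s\leq q-1$ and $1\leq t\leq q$,
\[
r(\delta)-r'(\delta)=\min\{s,\;q-1-s,\;t-1,\;q-t\}.
\]
\end{corollary}

\begin{IEEEproof}
We count as in \cite{DuuKir11}. The two bounds agree for $a>d$, and both are at
least $q^2\geq\delta$ for $d\geq q$. This leaves $0\leq a\leq d\leq q-1$. The
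index with $a=d=0$ has $\mu_i=0$ and $\mu'_i=q<\delta$, and contributes $-1$ to
the difference. By (\ref{E:mu}), any other index contributes $1$ if
\[
(q+1)d-a<\delta\leq qd+q-a,
\]
and $0$ otherwise. These inequalities imply $qd<\delta\leq qd+q$, so that
$d=s$. The admissible values of $a$ are then given by
\[
\max\{0,s-t+1\}\leq a\leq\min\{s,q-t\},
\]
and there are $1+\min\{s,q-1-s,t-1,q-t\}$ of them.
\end{IEEEproof}

\begin{example}
For the curve over $\ff_{64}$, the designed distances $19=2\cdot8+3$ and
$29=3\cdot8+5$ give gains of $2$ and $3$. These agree with the redundancies
$39,37$ and $53,50$ tabulated in \cite{DuuKir11}.
\end{example}

\end{document}
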